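\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Mixed moments with an arbitrary weight]{Mixed moments of characteristic polynomials of random unitary matrices with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith expressed the mixed moments of the characteristic polynomial of a Haar unitary matrix and its derivative through a Painlev\'e transcendent. We determine when their formula survives if the exponents are real and the eigenvalues are weighted by an arbitrary measure on the circle. At a point where the measure has a positive derivative, the formula for the second moment implies the formula for every mixed moment. This is true for all large matrix sizes if the total degree is an even integer, and outside a set of sizes of density zero otherwise. It covers almost every point for every Szeg\H{o} measure. The exceptional set cannot be removed, and we find the modulus of continuity of the weight at which it first appears.
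\end{abstract}

\maketitle

\section{Introduction}

Mixed moments of a random characteristic polynomial and its derivative are studied as a model for mean values of Hardy's function, and for their connection with Painlev\'e equations. A model of this kind should not depend on the fine details of the ensemble. For real exponents, however, the moments have to our knowledge been computed only in exactly solvable cases. Here we weight the eigenvalues by an arbitrary measure. Theorem \ref{thm:1}, proved in Section \ref{sect:1}, gives a necessary and sufficient condition for the asymptotic formula of \cite[Theorem 1.1]{BBB} to persist. In Section \ref{sect:2} we show that the Painlev\'e factor in the formula is universal even when this condition fails. Section \ref{sect:3} concerns a phenomenon that occurs only for non-integer exponents: the formula can fail along a sparse sequence of matrix sizes. Three lemmas used along the way are proved in Sections \ref{sect:l1}--\ref{sect:l3}.

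For $X\in U(N)$ with eigenvalues $u_j=e^{i\theta_j}$ we put, as in \cite{BBB},
\[
\Lambda_X(z)=\prod_{j=1}^N(1-z\bar u_j),\qquad
Z_X(z)=e^{-\pi iN/2}e^{i\sum_j\theta_j/2}z^{-N/2}\Lambda_X(z).
\]
By a \emph{measure} on the unit circle $\T$ we mean a finite positive measure with infinite support. We write $m$ for normalised arc length and $d\mu=w\,dm+d\mu_{\rm sing}$. Let $D_N(\mu)=\det_{N\times N}(\int u^{j-k}d\mu)$, and let $\E_\mu$ be the average when the eigenvalues have the law
\[
\frac1{N!\,D_N(\mu)}\prod_{j<k}|u_j-u_k|^2\prod_{j=1}^Nd\mu(u_j).
\]
Haar measure $dX$ is the case $\mu=m$, and $\mu=w\,dm$ corresponds to a multiple of $\det w(X)\,dX$. The mixed moments at a point $\xi\in\T$ are
\[
\cM_N(K,M)=\E_\mu\,|Z_X'(\xi)|^{2K-2M}|Z_X(\xi)|^{2M}.
\]

We first recall what is known for Haar measure. The case $M=K$ is due to Keating and Snaith \cite{KS}. Hughes \cite{Hug} conjectured that $\cM_N(K,M)\sim\cF(K,M)N^{K^2+2K-2M}$ in general, and special exponents were treated in \cite{Hug,CRS,Deh,Winn}. For integers $0\le M\le K$, Theorem 1.1 of \cite{BBB} gives
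\[
\cF(K,M)=(-1)^{K(K-1)/2+K-M}\Big(\frac d{dx}\Big)^{2K-2M}\Big(e^{-x/2}x^{-K^2/2}\det_{K\times K}\big(I_{i+j-1}(2\sqrt x)\big)\Big)\Big|_{x=0},
\]
which by \cite{FW} is a Painlev\'e III$'$ expression; see also \cite{Basor}. Assiotis, Keating and Warren \cite{AKW} proved the conjecture for all real $-\frac12<M\le K$ (Theorem \ref{thm:AKW} below), and the link with Painlev\'e III$'$ was extended to this range in \cite{ABGS}. Later work treats circular Jacobi ensembles \cite{AGS,BW}, higher derivatives \cite{AGKW}, and the orthogonal and symplectic groups \cite{ABKSW}.

For other weights, the results we know of have either no derivative or integer exponents. The moment $\cM_N(K,K)$ is a ratio of Toeplitz determinants, and for sufficiently smooth positive $w$ its asymptotics follow from the Fisher--Hartwig formula \cite{Wid,DIK}. For rough measures, the case $K=M=1$ is the theorem of M\'at\'e, Nevai and Totik \cite{MNT}. Duits and Kozhan \cite{DK} study $D_N(e^h\mu)/D_N(\mu)$ for general $\mu$, but need $h$ to be smooth. Breuer and Strahov \cite{BS} prove universality for averages of ratios of characteristic polynomials on the real line.

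To state our results, let $\varphi_n$ be the orthonormal polynomials of $\mu$, and put
\[
S_N^\mu(u,z)=\sum_{n<N}\varphi_n(u)\overline{\varphi_n(z)},\qquad S_N^\mu(z)=S_N^\mu(z,z).
\]
Call $\xi$ a \emph{bulk point} if $\mu(J)/m(J)$ tends to a limit $w(\xi)\in(0,\infty)$ as the closed arc $J\ni\xi$ shrinks to $\xi$. Almost every point of $\{w>0\}$ is a bulk point. Extend $\log D_N(\mu)$ to real $N$ by linear interpolation. The formula in question is
\begin{equation}\label{eq:main}
\cM_N(K,M)\sim\cF(K,M)\,N^{K^2+2K-2M}\,\frac{D_{N+K}(\mu)}{D_N(\mu)\,w(\xi)^K}\qquad(N\to\infty).
\end{equation}
For Haar measure the last factor is $1$. Our first theorem says that the simplest case of \eqref{eq:main} implies all the others.

\begin{theorem}\label{thm:1}
Let $\mu$ be any measure and $\xi$ a bulk point. The following are equivalent.
\begin{itemize}
\item[(i)] Formula \eqref{eq:main} holds for $K=M=1$; that is, $w(\xi)S_N^\mu(\xi)\sim N$.
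\item[(ii)] Formula \eqref{eq:main} holds for every integer $K\ge0$ and every real $M\in(-\frac12,K]$.
\item[(iii)] For every real $K>-\frac12$ there is a set of integers $N$ of density zero outside which \eqref{eq:main} holds for every real $M\in(-\frac12,K]$.
\end{itemize}
\end{theorem}

If $\mu$ is a Szeg\H{o} measure, meaning that $\log w$ is integrable, then (i) holds for almost every $\xi$ by \cite{MNT}, and $D_{N+1}/D_N\to\mathcal G=\exp\int\log w\,dm$ by Szeg\H{o}'s theorem. So (ii) and (iii) hold almost everywhere for every Szeg\H{o} measure, with $(\mathcal G/w(\xi))^K$ as the last factor in \eqref{eq:main}. No continuity is needed, and the singular part is arbitrary. The proof of Theorem \ref{thm:1} itself does not use the Szeg\H{o} condition.

Our second theorem isolates the Painlev\'e factor. It needs neither (i) nor an exceptional set. A version for weights that vary with $N$ is given in Theorem \ref{thm:vary}.

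\begin{theorem}\label{thm:2}
Let $\mu$ be any measure and $\xi$ a bulk point. For all real $-\frac12<M\le K$,
\[
\frac{\cM_N(K,M)}{\cM_N(K,K)}\sim\frac{\cF(K,M)}{\cF(K,K)}\big(w(\xi)S_N^\mu(\xi)\big)^{2K-2M}\qquad(N\to\infty).
\]
\end{theorem}

One might expect the exceptional set in (iii) to be an artefact of the proof. Our third theorem shows that it is not, even for positive continuous weights.

\begin{theorem}\label{thm:3}
Let $\mu=w\,dm$, where $w$ is positive and continuous with modulus of continuity $\omega$. Let $\xi\in\T$ and $-\frac12<M\le K$.
\begin{itemize}
\item[(a)] If $\omega(t)=o\big((\log\frac1t)^{-1/2}\big)$ as $t\to0$, then \eqref{eq:main} holds with no exceptional set.
\item[(b)] Let $a_j=2^{-2^j}$, $N_j=2^{1/a_j^2}$ and $w(e^{i\theta})=\exp\big(2\sum_{j\ge1}a_j\cos N_j\theta\big)$. Then $\omega(t)=O\big((\log\frac1t)^{-1/2}\big)$, and along $N=N_j$ the left side of \eqref{eq:main} divided by the right side tends to
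\[
2^{-\sin^2(\pi K)/\pi^2}.
\]
\end{itemize}
\end{theorem}

So for the weight in (b) the exceptional set is infinite at every point and for every non-integer $K$.

The range of exponents cannot be enlarged in this generality. For $M\le-\frac12$ the moment is infinite already for Haar measure. For $M>K$, add to $m$ an atom at $-1$ and infinitely many conjugate pairs of atoms near $-1$. Then $Z_X'(1)=0$ with positive probability, and the moment at $\xi=1$ is infinite. On the other hand, our method gives no error terms, whereas \cite{BBB} has a relative error $O(1/N)$ for Haar measure.

We take two known results as starting points. The first supplies the constant $\cF$; our theorems are proved by comparison with it.

\begin{theorem}[Assiotis, Keating and Warren \cite{AKW}]\label{thm:AKW}
For $\mu=m$ and real $-\frac12<M\le K$,
\[
\lim_{N\to\infty}\frac{\cM_N(K,M)}{N^{K^2+2K-2M}}=\cF(K,M)=\frac{G(K+1)^2}{G(2K+1)}\,\E\,\big|\tfrac12\mathsf X(K)\big|^{2K-2M}\in(0,\infty).
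\]
\end{theorem}

Here $G$ is the Barnes function and $\mathsf X(K)$ is the limiting normalised trace of the Hua--Pickrell ensemble. By \cite{ABGS}, the function $\tau(t)=t\frac d{dt}\log\E e^{it\mathsf X(K)/2}$ solves the $\sigma$-Painlev\'e III$'$ equation $(t\tau'')^2=-4t\tau'^3+4(K^2+\tau)\tau'^2+t\tau'-\tau$ for $t\ne0$.

\begin{theorem}[Eichinger, Luki\'c and Simanek {\cite[Theorem 1.11]{ELS}}]\label{thm:ELS}
Suppose that the Poisson integral of $\mu$ has a nontangential limit $w(1)\in(0,\infty)$ at $1$, and put $L_N=w(1)S^\mu_N(1)$. Then, locally uniformly in $\zeta,\zeta'\in\C$,
\[
e^{-iN(\zeta-\bar\zeta')/2L_N}\,\frac{S_N^\mu(e^{i\zeta/L_N},e^{i\zeta'/L_N})}{S_N^\mu(1)}\longrightarrow\frac{\sin\frac12(\zeta-\bar\zeta')}{\frac12(\zeta-\bar\zeta')}.
\]
\end{theorem}

By Fatou's theorem the hypothesis holds if $1$ is a bulk point.

We also use some standard facts about an arbitrary measure $\nu$; see \cite{Sim} for those on orthogonal polynomials. Let $\cP_N$ be the space of polynomials of degree less than $N$. Then $S_N^\nu(u,z)$ is the reproducing kernel of $\cP_N\subset L^2(\nu)$, so that $S_N^\nu(z)=\max_{p\in\cP_N}|p(z)|^2/\|p\|^2$. Under $\E_\nu$ the eigenvalues form a determinantal process with this kernel, and
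\begin{equation}\label{eq:heine}
D_N(|u-z|^2\nu)=S_{N+1}^\nu(z)\,D_{N+1}(\nu),\qquad\text{in particular}\qquad S^\nu_{N+1}(0)=\frac{D_N(\nu)}{D_{N+1}(\nu)}.
\end{equation}
This explains the two forms of (i). The polynomial $\varphi_n^\#(u)=u^n\overline{\varphi_n(1/\bar u)}$ has no zeros in $|u|\le1$, and
\begin{equation}\label{eq:CD}
(1-u\bar z)S_n^\nu(u,z)=\varphi_n^\#(u)\overline{\varphi_n^\#(z)}-\varphi_n(u)\overline{\varphi_n(z)}.
\end{equation}
The quotient $f_n=\varphi_n/\varphi_n^\#$ is a Blaschke product of degree $n$. By the Szeg\H{o} recursion, $f_{n+1}(u)$ is the image of $uf_n(u)$ under an automorphism of the disc that does not depend on $u$. Inner products are linear in the first argument, and from now on we rotate so that $\xi=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:1}}\label{sect:1}

Clearly (ii) implies (i). Statement (iii) gives (i) along a set of density one, and hence along all $N$ because $S_N^\mu(1)$ is nondecreasing. It remains to deduce (ii) and (iii) from (i).

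We begin with the kernels near $1$. With Section \ref{sect:2} in view, we allow the measure $\mu_N$ to depend on $N$. Given $L_N\to\infty$, $c_N\in\R$ and $d_N>0$, write $u=e^{ix/L_N}$ with $-\pi L_N<x\le\pi L_N$, and put
\[
d\sigma_N(x)=d_Ne^{2c_Nx}d\mu_N(u),\qquad
\cH_N=\big\{e^{-c_N\zeta-i(N-1)\zeta/2L_N}p(e^{i\zeta/L_N}):p\in\cP_N\big\}.
\]
The reproducing kernel of $\cH_N\subset L^2(\sigma_N)$ is
\[
Q_N(\zeta,\zeta')=d_N^{-1}e^{-c_N(\zeta+\bar\zeta')-i(N-1)(\zeta-\bar\zeta')/2L_N}S_N^{\mu_N}(e^{i\zeta/L_N},e^{i\zeta'/L_N}).
\]
Consider the following conditions.
\begin{itemize}
\item[(U1)] $\sigma_N$ tends vaguely to Lebesgue measure, and $\sigma_N([-t,t])\le Ct$ for $0<t\le1$.
\item[(U2)] $Q_N(x,x')\to\dfrac{\sin\frac12(x-x')}{\pi(x-x')}$ uniformly on compact subsets of $\R^2$.
\end{itemize}
For a fixed measure with a bulk point at $1$ they hold with
\begin{equation}\label{eq:fixed}
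L_N=w(1)S_N^\mu(1),\qquad c_N=0,\qquad d_N=2\pi L_N/w(1).
\end{equation}
Indeed, $L_N\to\infty$ because $1/S_N^\mu(1)\le\int|\frac{1+u}2|^{2N-2}d\mu\to\mu(\{1\})=0$. Then (U1) follows from the definition of a bulk point, and (U2) from Theorem \ref{thm:ELS}. Under (i) we may replace $L_N$ by $N$, since this rescales $x$ by a factor tending to $1$.

The following lemma is proved in Section \ref{sect:l1}.

\begin{lemma}\label{lem:1}
Assume {\rm(U1)} and {\rm(U2)}, and fix $s>-\frac12$ and $A>0$. For $0\le y\le A$ put
\[
\rho_{N,y}(x)=\big(L_N|1-e^{(ix-y)/L_N}|\big)^{2s},
\]
and let $Q_{N,y}$ be the reproducing kernel of $\cH_N\subset L^2(\rho_{N,y}\sigma_N)$. On each compact subset of $\C^2$ these kernels are bounded uniformly in $y$ and in large $N$. For each $y$ they converge locally uniformly to a kernel $Q^{(y)}$ that depends only on $s$ and $y$, and $Q^{(y)}(\zeta,\zeta)>0$ for all $\zeta$.
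\end{lemma}

Now assume (i), and take $L_N=N$ for both $\mu$ and $m$. For $0\le r\le1$ put
\[
\mu_{r,s}=|1-ru|^{2s}\mu=|r-u|^{2s}\mu .
\]
This is finite for $r=1$ and $s>-\frac12$, because $1$ is a bulk point. Comparing $Q_{N,y}(iy,iy)$ for $\mu$ and for $m$ gives
\begin{equation}\label{eq:diag}
\frac{w(1)\,S_N^{\mu_{r,s}}(r)}{S_N^{m_{r,s}}(r)}\longrightarrow1\qquad(r=e^{-y/N},\ y\ge0\text{ fixed},\ s>-\tfrac12).
\end{equation}

By Theorems \ref{thm:2} and \ref{thm:AKW}, for every $M$ the left side of \eqref{eq:main} divided by the right side is $(1+o(1))R_N(K)$, where
\[
R_N(K)=\frac{D_N(\mu_{1,K})\,w(1)^K}{D_N(m_{1,K})\,D_{N+K}(\mu)}.
\]
(The proof of Theorem \ref{thm:2} does not use Theorem \ref{thm:1}.) From \eqref{eq:heine} and \eqref{eq:diag} with $y=0$,
\begin{equation}\label{eq:period}
R_N(K+1)/R_{N+1}(K)\longrightarrow1\qquad(K>-\tfrac12).
\end{equation}
Since $R_N(0)=1$, this proves (ii).

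For non-integer $K$ we derive an exact formula by moving the singularity from the centre of the disc to the boundary. Let $\nu$ be any measure and $|z|<1$. Let $\Pi$ be the projection of $L^2(\nu)$ onto $\cP_N$, and put
\[
g(u)=\frac1{z-u},\qquad k(u)=\frac{S_N^\nu(u,z)}{S_N^\nu(z)^{1/2}}.
\]
We call $k$ the \emph{normalised kernel} at $z$. It has norm $1$, and $\langle p,k\rangle=p(z)/k(z)$ for $p\in\cP_N$. For such $p$,
\begin{equation}\label{eq:rankone}
gp=\mathcal Dp+p(z)g,\qquad\text{where }\mathcal Dp=(p-p(z))g.
\end{equation}
The operator $\mathcal D$ lowers degrees, so it has trace zero. Hence $\operatorname{Tr}\Pi g\Pi=(\Pi g)(z)=k(z)\langle g,k\rangle$. Taking $p=k$ in \eqref{eq:rankone} and using $(\mathcal Dk)(z)=-k'(z)$, we obtain
\begin{equation}\label{eq:mean}
\E_\nu\frac{\Lambda_X'}{\Lambda_X}(z)=\operatorname{Tr}\Pi g\Pi=\frac{k'(z)}{k(z)}+\int\frac{|k(u)|^2}{z-u}\,d\nu(u).
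\end{equation}

We apply this with $\nu=\mu_{r,s}$ and $z=r<1$. Put
\[
b(u)=\frac{u-r}{1-ru},\qquad P_r(u)=\frac{1-r^2}{|1-ru|^2},\qquad\gamma_N(r)=\int b\,|k|^2d\mu_{r,s},
\]
so that $|\gamma_N|\le1$. On $\T$ we have $2\Re\frac1{r-u}=\frac{1-P_r}r=-2\frac{r+\Re b}{1-r^2}$, and therefore
\begin{equation}\label{eq:I}
I_N(r):=2\Re\int\frac{|k|^2}{r-u}\,d\mu_{r,s}=\frac1r\int(1-P_r)|k|^2d\mu_{r,s}=-2\,\frac{r+\Re\gamma_N(r)}{1-r^2}.
\end{equation}
The quantity $S_N^\nu(z)$ is a quadratic form in the inverse of the Gram matrix of $\nu$. A variation $\dot\nu$ of the measure therefore changes $\log S_N^\nu(z)$ at the rate $-\int|k|^2d\dot\nu$. Consequently
\begin{equation}\label{eq:total}
\frac d{dr}\log S_N^{\mu_{r,s}}(r)=2\Re\frac{k'(r)}{k(r)}-sI_N(r),
\end{equation}
where the first term comes from moving the point and the second from moving the measure. By \eqref{eq:mean},
\[
\frac d{dr}\log D_N(\mu_{r,s})=2s\Re\E_{\mu_{r,s}}\frac{\Lambda_X'}{\Lambda_X}(r)=s\Big(2\Re\frac{k'(r)}{k(r)}+I_N(r)\Big).
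\]
We eliminate $k'/k$ and integrate. We may let $r\to1$ by dominated convergence, as $\frac12|1-u|\le|1-ru|\le2$. From now on $s=K$ in $I_N$ and $\gamma_N$, except in Lemma \ref{lem:3}. The result is
\begin{equation}\label{eq:exact}
\frac{D_N(\mu_{1,K})}{D_N(\mu)}=\bigg(\frac{S_N^{\mu_{1,K}}(1)}{S_N^\mu(0)}\bigg)^{K}\exp\Big(K(K+1)\int_0^1I_N(r)\,dr\Big).
\end{equation}

We compare \eqref{eq:exact} with the same formula for $m$. Fix $A>0$. With $r=e^{-y/N}$,
\[
\int_{e^{-A/N}}^1I_N(r)\,dr=\frac AN-\int_0^A\Big(\int\frac{P_r}N\,|k|^2d\mu_{r,K}\Big)dy.
\]
In the variable $x$, the probability measure $|k|^2d\mu_{r,K}$ is
\[
\frac{|Q_{N,y}(x,iy)|^2}{Q_{N,y}(iy,iy)}\,\rho_{N,y}\,d\sigma_N\ \le\ Q_{N,y}(x,x)\,\rho_{N,y}\,d\sigma_N .
\]
By Lemma \ref{lem:1} it has a vague limit that does not depend on $\mu$. For fixed $y>0$ the function $P_r/N$ tends to $2y/(x^2+y^2)$ locally uniformly, and it is always $O(y/(x^2+y^2))$. So the inner integral has a limit that does not depend on $\mu$. Moreover it is $O(1+y^{2K})$ uniformly in large $N$. To see this, note that the range $|x|>1$ contributes $O(y)$, while on $|x|\le1$ we have $\rho_{N,y}=O(1+y^{2K})$ and, by (U1), $\int_{-1}^1y(x^2+y^2)^{-1}d\sigma_N=O(1)$. By dominated convergence, the integrals of $I_N$ over $[e^{-A/N},1]$ for $\mu$ and for $m$ differ by $o(1)$.

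On the rest of the interval we must control $\gamma_N$. This is done by the next two lemmas, proved in Sections \ref{sect:l2} and \ref{sect:l3}. The first bounds $\gamma_N$ on average over $N$, on all scales at once, in terms of the kernels at the smallest scale.

\begin{lemma}\label{lem:2}
Let $\mu$ be any measure and $1\le n_0<n_1$. With $r=e^{-y}$ put
\[
W_s(y)=\log\big(S_{n_1}^{\mu_{r,s}}(r)/S_{n_0}^{\mu_{r,s}}(r)\big).
\]
Then for $0<y_0\le1$ we have $W_0(1)\le(W_0(y_0)+\frac12)/y_0$ and
\[
\sum_{n_0<N<n_1}\int_{y_0}^\infty|\gamma_N(e^{-y})|\frac{y\,dy}{\sinh^2y}\le\frac{10+16|K|+2W_K(y_0)+2W_{K-1}(y_0)}{y_0}.
\]
\end{lemma}

The second evaluates $\gamma_N$ when $1/w$ is close to a trigonometric polynomial.

\begin{lemma}\label{lem:3}
For each real $s$ there are $c,A_0>0$ with the following property. Let $\mu=w\,dm$. Let $q$ be a polynomial of degree at most $N/4$ with no zeros in $|u|\le1$, and suppose that $v=|q|^2w$ satisfies $|v-1|\le a\le\frac12$. Let $N(1-r)\ge A_0$ and $\delta=e^{-cN(1-r)}$. Then
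\begin{equation}\label{eq:l3a}
S_N^{\mu_{r,s}}(r)\ge\big(1-O(a^2+\delta)\big)S_n^{\mu_{r,s}}(r)\qquad\text{for all }n,
\end{equation}
and
\begin{equation}\label{eq:l3b}
\gamma_N(r)=-\overline{\Gamma_0}\,\Gamma_1+O(a^3+\delta),\qquad\Gamma_l=\int b^l\,\Theta\,(v-1)P_r\,dm,
\end{equation}
where
\[
\Theta(u)=u^{N-1}\,\frac{\overline{q(u)}}{q(u)}\,\frac{(1-ru)^{s+1}}{(1-r\bar u)^{s+1}}.
\]
On $\T$ the function $\Theta$ is within $O(\delta)$ of a finite Blaschke product. The implied constants depend only on $s$.
\end{lemma}

For the measure $m$ we may take $q=1$ and $a=0$, so that $\gamma_N=O(\delta)$. Also $\int_0^{e^{-A/N}}\delta\,dr/(1-r^2)=O(e^{-cA/2})$ for $N\ge A\ge1$. We now divide \eqref{eq:exact} by its analogue for $m$, and use \eqref{eq:diag} and \eqref{eq:I}. For each fixed large $A$ this gives
\begin{equation}\label{eq:key}
\log R_N(K)=E_N-K(K+1)\int_{A/N}^\infty\Re\gamma_N(e^{-y})\frac{dy}{\sinh y}+O(e^{-cA/2})+o(1),
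\end{equation}
where the implied constant depends only on $K$, and
\[
E_N=\log\frac{D_N(\mu)}{D_{N+K}(\mu)}-K\log S_N^\mu(0).
\]
By \eqref{eq:heine} and the monotonicity of $S_N^\mu(0)$,
\begin{equation}\label{eq:E}
0\le E_N\le|K|\big(\log S^\mu_{N+\lceil K\rceil}(0)-\log S_N^\mu(0)\big).
\end{equation}

We can now prove (iii). By \eqref{eq:period} we may assume that $K>\frac12$. Apply Lemma \ref{lem:2} with $n_0=T$, $n_1=3T$ and $y_0=A/T$, and let $s\in\{0,K-1,K\}$. By \eqref{eq:diag}, $W_s(y_0)$ differs by $o(1)$, as $T\to\infty$, from its value for $m$. By \eqref{eq:l3a} that value is at most $\frac12$ when $A$ is large and $T\ge A$. Thus $W_s(y_0)\le1$ for large $T$. Since $|\gamma_N|\le1$ and $\sinh y/y$ increases, for every $Y>0$ we get
\begin{equation}\label{eq:avg}
\frac1T\sum_{T<N\le2T}\int_{2A/N}^\infty|\gamma_N(e^{-y})|\frac{dy}{\sinh y}\le\frac{\sinh Y}Y\cdot\frac{14+16K}A+\int_Y^\infty\frac{dy}{\sinh y}.
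\end{equation}

The lemma also gives $W_0(1)\le3T/(2A)$ for large $T$. As $A$ is arbitrary, $\log S^\mu_{3T}(1/e)-\log S^\mu_T(1/e)=o(T)$, and so $\log S_N^\mu(1/e)=o(N)$. By \eqref{eq:CD},
\[
(1-|z|^2)/\mu(\T)\le|\varphi_N^\#(z)|^2\le S_{N+1}^\mu(z)\qquad(|z|<1),
\]
with equality on the right at $z=0$. The harmonic functions $\log|\varphi_N^\#|^2$ are therefore uniformly bounded below on $|z|\le\frac12$, and are $o(N)$ at $1/e$. Harnack's inequality gives $\log S_N^\mu(0)=o(N)$. By \eqref{eq:E} it follows that $\sum_{T<N\le2T}E_N=o(T)$.

Insert this and \eqref{eq:avg} into \eqref{eq:key}, with $2A$ in place of $A$. Letting $T$, then $A$, then $Y$ tend to infinity, we find $\sum_{T<N\le2T}|\log R_N(K)|=o(T)$. Summing over dyadic ranges,
\[
\frac1T\sum_{N\le T}|\log R_N(K)|\longrightarrow0 .
\]
A nonnegative sequence whose Ces\`aro means tend to zero tends to zero outside a set of density zero. This proves (iii). \qed

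%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:2}}\label{sect:2}

By \eqref{eq:fixed}, Theorem \ref{thm:2} is a special case of the following statement.

\begin{theorem}\label{thm:vary}
If the measures $\mu_N$ satisfy {\rm(U1)} and {\rm(U2)}, then for all real $-\frac12<M\le K$,
\[
\frac{\E_{\mu_N}|iZ_X'(1)-c_NL_NZ_X(1)|^{2K-2M}|Z_X(1)|^{2M}}{\E_{\mu_N}|Z_X(1)|^{2K}}\sim\frac{\cF(K,M)}{\cF(K,K)}\,L_N^{2K-2M}.
\]
\end{theorem}

For example, let $d\mu_N=e^{-NV(\theta)}dm$ with $V$ differentiable at $0$, and let $L_N\asymp N$. Then (U1) holds with $c_NL_N=NV'(0)/2$ and $d_N=2\pi L_Ne^{NV(0)}$, and (U2) is the usual statement of bulk universality. So the Painlev\'e factor governs $e^{-NV/2}Z_X$ whenever the sine kernel governs the eigenvalues.

The proof compares the logarithmic derivative on the circle with its value a little way inside, an idea used by Aizenman and Warzel \cite{AW}.

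First let $\nu$, $z$, $g$ and $k$ be as in \eqref{eq:mean}. The variance of $\sum_jg(u_j)$ under $\E_\nu$ is the squared Hilbert--Schmidt norm of $(1-\Pi)g\Pi$. This operator has rank at most one by \eqref{eq:rankone}, so the variance is at most $(1-|z|)^{-2}$; compare \cite{BrD}. Let $f$ be $\Re g$ or $\Im g$. The second derivative of $\log\E_\nu\exp(t\sum_j f(u_j))$ in $t$ is the variance of $\sum_j f(u_j)$ for the measure $e^{tf}\nu$, so it obeys the same bound. Hence $\sum_j f(u_j)$ is sub-Gaussian about its mean. With \eqref{eq:mean} this gives, for all $p\ge1$,
\begin{equation}\label{eq:conc}
\Big(\E_\nu\Big|\frac{\Lambda_X'}{\Lambda_X}(z)-\frac{k'(z)}{k(z)}\Big|^p\Big)^{1/p}\le\frac{C_p}{1-|z|},
\end{equation}
where $C_p$ depends only on $p$.

For the rest of this section, probabilities refer to $\nu=|1-u|^{2K}\mu_N$. Write $L=L_N$ and $u_j=e^{ix_j/L}$. The $x_j$ form a determinantal process with kernel $Q_{N,0}$ with respect to $\rho_{N,0}\sigma_N$, where $s=K$. Put
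\[
Y_N(\zeta)=\frac d{d\zeta}\log\big(e^{-c_N\zeta}Z_X(e^{i\zeta/L})\big)=-c_N+\frac1{2L}\sum_j\cot\frac{\zeta-x_j}{2L}.
\]
The left side in Theorem \ref{thm:vary} equals $L^{2K-2M}\E|Y_N(0)|^{2K-2M}$. By Theorem \ref{thm:AKW}, it suffices to show that $\E|Y_N(0)|^{2K-2M}$ differs by $o(1)$ from its value for the sequence $\mu_N=m$, $L_N=N$, $c_N=0$.

With $z=e^{i\zeta/L}$ and $\Im\zeta>0$ we have
\[
Y_N(\zeta)=-c_N+\frac iL\Big(z\frac{\Lambda_X'}{\Lambda_X}(z)-\frac N2\Big),\qquad
\frac{\partial_1Q_{N,0}(\zeta,\zeta)}{Q_{N,0}(\zeta,\zeta)}=-c_N+\frac iL\Big(z\frac{k'(z)}{k(z)}-\frac{N-1}2\Big).
\]
Put $\lambda(\eta)=\partial_1Q^{(0)}(i\eta,i\eta)/Q^{(0)}(i\eta,i\eta)$, which depends only on $K$ and $\eta>0$. Lemma \ref{lem:1} and \eqref{eq:conc} give
\begin{equation}\label{eq:far}
\limsup_{N\to\infty}\big(\E|Y_N(i\eta)-\lambda(\eta)|^p\big)^{1/p}\le C_p/\eta .
\end{equation}

Next write $Y_N(0)-\Re Y_N(i\eta)=\sum_jh_N(x_j)$, where
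\[
h_N(x)=\frac1{2L}\Big(\cot\frac{-x}{2L}-\Re\cot\frac{i\eta-x}{2L}\Big)\longrightarrow-\frac{\eta^2}{x(x^2+\eta^2)}
\]
locally uniformly on $\R\setminus\{0\}$. For real $\alpha$ and $\beta>0$ we have $\Im\cot(\alpha+i\beta)<0$ and
\[
\cot\alpha-\Re\cot(\alpha+i\beta)=\cot\alpha\,\tanh\beta\,|\Im\cot(\alpha+i\beta)|.
\]
Since $|\cot\alpha|\tanh\beta\le\beta/|\alpha|$ for $|\alpha|\le\pi/2$, it follows that
\begin{equation}\label{eq:tail}
\sum_{|x_j|\ge R}|h_N(x_j)|\le\frac\eta R\,|Y_N(i\eta)|\qquad(R>0).
\end{equation}
Let $x_*=\min_j|x_j|$. By Lemma \ref{lem:1} and (U1), for large $N$ and $t\le1$,
\begin{equation}\label{eq:near}
\mathbb P(x_*\le t)\le\int_{-t}^tQ_{N,0}(x,x)\rho_{N,0}\,d\sigma_N\le Ct^{2K+1}.
\end{equation}
Taking $\eta=1$ and $R=x_*$ in \eqref{eq:tail} gives $|Y_N(0)|\le(1+1/x_*)|Y_N(i)|$. By \eqref{eq:far}, \eqref{eq:near} and H\"older's inequality, $\E|Y_N(0)|^p$ is bounded for each $0<p<2K+1$. Since $2K-2M<2K+1$, the variables $|Y_N(0)|^{2K-2M}$ are uniformly integrable.

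Now let $\varepsilon>0$. Choose $\eta$ large, and then $t$ small and $R$ large. Let $\chi:\R\to[0,1]$ be continuous, with compact support in $\R\setminus\{0\}$, and equal to $1$ for $t\le|x|\le R$. By \eqref{eq:far}--\eqref{eq:near}, the choices can be made so that for large $N$
\[
\mathbb P\Big(\Big|Y_N(0)-\Re\lambda(\eta)-\sum_j(\chi h_N)(x_j)\Big|>\varepsilon\Big)<\varepsilon,
\]
both for the given sequence and for $m$. The characteristic function of the last sum is
\[
\sum_{n\ge0}\frac1{n!}\int\det_{n\times n}\big(Q_{N,0}(x_j,x_l)\big)\prod_{j=1}^n\big(e^{i\tau(\chi h_N)(x_j)}-1\big)\rho_{N,0}(x_j)\,d\sigma_N(x_j).
\]
The $n$th term is at most $C^nn^{n/2}/n!$ in modulus, by Hadamard's inequality. By Lemma \ref{lem:1} and (U1), it has the same limit for both sequences. Hence the characteristic functions of $Y_N(0)$ for the two sequences differ by $o(1)$ at each $\tau$. Both sequences of laws are tight, and along any subsequence on which both converge the limits agree. Uniform integrability now shows that the moments differ by $o(1)$. \qed

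%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:3}}\label{sect:3}

For a positive continuous weight every point is a bulk point and satisfies (i). Indeed, $w$ lies between $(1\pm\varepsilon)|q|^{-2}$ for some polynomial $q$ with no zeros in the closed disc, and for the weight $|q|^{-2}$ one has $|\varphi_n|=|q|$ on $\T$ when $n\ge\deg q$. So \eqref{eq:key} applies. Also $S_N^\mu(0)\le1/\min w$, so $E_N\to0$ by \eqref{eq:E}. We must evaluate the integral in \eqref{eq:key}.

For (a), Jackson's theorem applied to $1/w$ and the Fej\'er--Riesz theorem provide, for large $N$, a polynomial $q$ as in Lemma \ref{lem:3} with $a=O(\omega(1/N))$. Since $|\Gamma_l|\le a$, we have $\gamma_N=O(a^2+\delta)$. The integral is therefore $O(a^2\log N+e^{-cA/2})$. As $a^2\log N\to0$ and $A$ is arbitrary, $R_N(K)\to1$.

For (b), consider first the change in $\log w$ over a distance $t$. The terms with $N_j\le t^{-1/2}$ contribute $O(t^{1/2})$. Since $a_{j+1}=a_j^2$ and $a_j=(\log_2N_j)^{-1/2}$, the other terms contribute $O((\log\frac1t)^{-1/2})$. This gives the bound on $\omega$.

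We may assume $K\ne0$. After the rotation, $w=\exp(2\Re\sum_i\epsilon_iu^{N_i})$ with $|\epsilon_i|=a_i$. Write $N=N_j$, $a=a_j$ and $N'=N_{j-1}=N^a$. The function
\[
\Phi(u)=\exp\Big(-\sum_{i<j}\epsilon_iu^{N_i}\Big)
\]
and its reciprocal are bounded on $|u|\le e^{1/N'}$, uniformly in $j$. By Cauchy's estimates, the Taylor polynomial $q$ of $\Phi$ of degree $N/4$ satisfies $q-\Phi=O(N'e^{-N/4N'})=O(a^2)$ on $|u|\le1$. So for large $j$ it has no zeros there, and
\[
v=|q|^2w=1+\epsilon_ju^N+\bar\epsilon_ju^{-N}+O(a^2).
\]
Lemma \ref{lem:3} applies with $3a$ in place of $a$, and gives $\gamma_N=O(a^2+\delta)$ throughout the range of integration. The term $\epsilon_ju^N$ contributes $O(r^N+\delta)$ to $\Gamma_l$, because $\Theta$ is within $O(\delta)$ of a Blaschke product. We may suppose that $c\le1$, so that $r^N\le\delta$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma_l=\bar\epsilon_j\int b^l\,\bar u\,\frac{\overline{\Phi(u)}}{\Phi(u)}\,\frac{(1-ru)^{K+1}}{(1-r\bar u)^{K+1}}\,P_r\,dm+O(a^2+\delta).
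\end{equation}

Now let $r=e^{-y}$ with $y\le N'^{-2}$, and substitute $b(u)=e^{i\psi}$ with $|\psi|<\pi$. Then
\[
P_r\,dm=\frac{d\psi}{2\pi},\qquad1-ru=\frac{1-r^2}{1+re^{i\psi}},\qquad|u-1|\le\frac{2(1-r)}{|1+re^{i\psi}|}.
\]
Fix $\psi$ and let $j\to\infty$. Since $\Phi'=O(N')$ on the closed disc, $\Phi(u)/\Phi(1)\to1$. Also $u\to1$, and the last quotient in \eqref{eq:Gamma} tends to $e^{-i(K+1)\psi}$. These limits are uniform in $y$. By bounded convergence,
\[
\Gamma_l=\bar\epsilon_j\,\frac{\overline{\Phi(1)}}{\Phi(1)}\Big(\frac{\sin\pi(K+1-l)}{\pi(K+1-l)}+o(1)\Big)+O(\delta).
\]
By \eqref{eq:l3b}, uniformly for $A/N\le y\le N'^{-2}$,
\[
\gamma_N(e^{-y})=a^2\Big(\frac{\sin^2\pi K}{\pi^2K(K+1)}+o(1)\Big)+O(\delta).
\]
The integral of $dy/\sinh y$ over this range is $(1+o(1))\log N$, and over $y>N'^{-2}$ it is $O(\log N')=o(\log N)$. Since $a^2\log N=\log2$, formula \eqref{eq:key} becomes
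\[
\log R_{N_j}(K)=-\frac{\sin^2\pi K}{\pi^2}\log2+O(e^{-cA/2})+o(1).
\]
Letting $A\to\infty$ completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{lem:1}}\label{sect:l1}

We use normal families of entire functions, in the manner of Lubinsky \cite{Lub}. For kernel limits at a power singularity of a fixed measure on the line, see \cite{ELW}. In this section, convergence of functions means locally uniform convergence, and $L=L_N$.

We first extend (U2) to complex arguments. Fix $x\in\R$ and put $g_N(\zeta)=Q_N(x+\zeta,x)/Q_N(x,x)$. This function has exponential type. It is real on $\R$, because $F\mapsto\overline{F(\bar\zeta)}$ is an isometry of $\cH_N$. Its zeros $t_j$ are real, by \eqref{eq:CD} and because $|f_N|=1$ only on $\T$. Hence $g_N(\zeta)=e^{\alpha\zeta}\prod_j(1-\zeta/t_j)e^{\zeta/t_j}$ with $\alpha$ real, and
\[
|g_N(\zeta)|\le\exp\Big(|\alpha\zeta|+\tfrac12|\zeta|^2\sum t_j^{-2}\Big).
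\]
By (U2), $g_N\ge\frac12$ on $[-1,1]$ for large $N$. So all $|t_j|>1$, and
\[
\tfrac12\le g_N(\pm1)\le e^{\pm\alpha},\qquad\tfrac14\le g_N(1)g_N(-1)\le\exp\Big(-\sum t_j^{-2}\Big).
\]
Thus the $g_N$ are locally bounded, and by Vitali's theorem $Q_N(\cdot,x)$ converges on $\C$.

By \eqref{eq:CD}, the function $\Omega(\zeta,\zeta')=2L\sin\frac{\zeta-\zeta'}{2L}\,Q_N(\zeta,\bar\zeta')$ has the form $F_1(\zeta)F_2(\zeta')-F_2(\zeta)F_1(\zeta')$. Therefore
\[
\Omega(\zeta,\zeta')\Omega(0,\pi)=\Omega(\zeta,0)\Omega(\zeta',\pi)-\Omega(\zeta,\pi)\Omega(\zeta',0).
\]
Since $\Omega(0,\pi)\to-1/\pi$, it follows that $\Omega$ converges on $\C^2$. By the maximum principle, so does $Q_N$. Its limit $Q(\zeta,\zeta')=\sin\frac12(\zeta-\bar\zeta')/\pi(\zeta-\bar\zeta')$ is the reproducing kernel of the Paley--Wiener space $PW$ of type $\frac12$. This has two consequences.
\begin{itemize}
\item[(P1)] A sequence $F_N\in\cH_N$ that is bounded in $L^2(\sigma_N)$ has a subsequence converging to a function of type at most $\frac12$. This follows from $|F_N(\zeta)|^2\le\|F_N\|^2Q_N(\zeta,\zeta)$.
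\item[(P2)] Every $F\in PW$ is the limit of such a sequence. For a finite combination of the $Q(\cdot,\zeta')$, take the same combination of the $Q_N(\cdot,\zeta')$; the norms then converge too. The general case follows by density and a diagonal argument.
\end{itemize}

Put $\ell_N(\zeta)=-iL(e^{i\zeta/L}-1)$. If $F\in\cH_N$ and $F(0)=0$, then $F/\ell_N\in\cH_N$. We have $\ell_N(\zeta)/\zeta\to1$. For $|x|\le\pi L$, $0\le y\le A$ and large $N$, we also have $|\ell_N(x)|\ge2|x|/\pi$ and $\rho_{N,y}(x)\asymp(x^2+y^2)^s$.

Next we prove a weighted form of (P1). Let $y_N\in[0,A]$, and let $F_N\in\cH_N$ be bounded in $L^2(\rho_{N,y_N}\sigma_N)$. Since $s>-\frac12$, the integrals $\int_{|x|\ge1}|F_N|^2x^{-2}d\sigma_N$ are bounded. Put
\[
C_N=1+\max_{|\zeta|\le2}|F_N|,\qquad G_N=\frac{F_N}{C_N},\qquad H_N=\frac1{\ell_N}\Big(G_N-G_N(0)\frac{Q_N(\cdot,0)}{Q_N(0,0)}\Big)\in\cH_N .
\]
By the maximum principle the $H_N$ are bounded on $|\zeta|\le2$, and so they are bounded in $L^2(\sigma_N)$. By (P1), every subsequence of $G_N$ has a further subsequence converging to a function of type at most $\frac12$. If $C_N\to\infty$ along it, the limit would vanish on $[1,2]$ and have maximum modulus $1$ on $|\zeta|\le2$, which is impossible. So $C_N$ is bounded, and the conclusion of (P1) holds for $F_N$. The same argument applies along any subsequence of values of $N$. Since $Q_{N,y}(\zeta,\zeta)$ is the maximum of $|F(\zeta)|^2$ over unit vectors, this proves the uniform bound in the lemma.

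We also need a weighted form of (P2). Let $\mathcal S$ be the set of entire $F$ with $\zeta^nF\in PW$ for all $n\ge0$. Fix $\Psi\in\mathcal S$ with $\Psi(0)=1$ that is the Fourier transform of a smooth bump function. We claim that for each $j\ge0$, every $F\in\mathcal S$ is a limit of functions $F_N\in\cH_N$ with $\int|F_N|^2(1+x^2)^jd\sigma_N$ bounded. For $j=0$ this is (P2). If $G_N\to\zeta F$ and $\Psi_N\to\Psi$ are such sequences for $j$, then
\[
F_N=\big(G_N-G_N(0)\Psi_N/\Psi_N(0)\big)/\ell_N
\]
is such a sequence for $F$ and $j+1$. This proves the claim.

Finally fix $y$ and $\zeta'$. Let $\mathcal B$ be the space of entire functions of type at most $\frac12$ that lie in $L^2((x^2+y^2)^sdx)$. The functions $Q_{N,y}(\cdot,\zeta')$ have bounded norms. Let $H$ be any subsequential limit; by (U1) it belongs to $\mathcal B$. For $F\in\mathcal S$ take $F_N$ as in the claim, with $j>s$, and consider the identity
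\[
F_N(\zeta')=\int F_N(x)\overline{Q_{N,y}(x,\zeta')}\,\rho_{N,y}\,d\sigma_N .
\]
The range $|x|>R$ contributes $O(R^{s-j})$, by the Cauchy--Schwarz inequality. The range $|x|<t$ contributes $O(t+t^{2s+1})$, by (U1). On the remaining range we can pass to the limit by vague convergence. Hence
\begin{equation}\label{eq:repr}
F(\zeta')=\int F(x)\overline{H(x)}(x^2+y^2)^sdx .
\end{equation}
For $F\in\mathcal B$, the functions $F((1-\varepsilon)\zeta)\Psi(\varepsilon\zeta)$ lie in $\mathcal S$ and tend to $F$ pointwise and in norm as $\varepsilon\to0$. So \eqref{eq:repr} holds on all of $\mathcal B$. This determines $H$: it is $Q^{(y)}(\cdot,\zeta')$, where $Q^{(y)}$ is the reproducing kernel of $\mathcal B$. The convergence is locally uniform in both variables by Vitali's theorem. Also $Q^{(y)}(\zeta',\zeta')>0$, because $\Psi(\cdot-\zeta')\in\mathcal B$ does not vanish at $\zeta'$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
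\section{Proof of Lemma \ref{lem:2}}\label{sect:l2}

We first factorise $\gamma_N$. Let $\nu$ be any measure and $k\in\cP_N$ its normalised kernel at $r$. The map $p\mapsto p^*(u)=u^{N-1}\overline{p(1/\bar u)}$ is an antilinear isometry of $\cP_N$. Put
\[
\beta_N(\nu)=|\langle k^*,k\rangle|\le1 .
\]
The orthogonal complement of $k$ in $\cP_N$ is $(u-r)\cP_{N-1}$, so that of $k^*$ is $(1-ru)\cP_{N-1}$. Multiplication by $b$ takes the second space to the first. Applying this to $k-\langle k,k^*\rangle k^*$ gives
\begin{equation}\label{eq:factor}
\langle bk,k\rangle=\langle k,k^*\rangle\langle bk^*,k\rangle .
\end{equation}

Let $\tilde\nu=|1-ru|^{-2}\nu$, let $\tilde k\in\cP_{N+1}$ be its normalised kernel at $r$, and let $\tilde k^*$ be the reversal of $\tilde k$ in $\cP_{N+1}$. In $\cP_{N+1}\subset L^2(\tilde\nu)$ the four unit vectors
\[
(u-r)k^*,\qquad(1-ru)k,\qquad\tilde k,\qquad\tilde k^*
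\]
are orthogonal to $(u-r)(1-ru)\cP_{N-1}$, so they lie in a two-dimensional space. The first is orthogonal to the third, and the second to the fourth. Hence the inner product of the first two, which is $\langle bk^*,k\rangle_\nu$, has the same modulus as that of the last two. We conclude that
\begin{equation}\label{eq:gb}
|\gamma_N(r)|=\beta_N(\mu_{r,K})\,\beta_{N+1}(\mu_{r,K-1})\le\tfrac12\beta_N(\mu_{r,K})^2+\tfrac12\beta_{N+1}(\mu_{r,K-1})^2 .
\end{equation}

Next we sum $\beta_n(\nu)^2$ over $n$ for a fixed measure $\nu$. The identity that does this is a deterministic relative of the one at the heart of Kotani's theory of ergodic operators \cite{Kot}. By \eqref{eq:CD}, the reversal of $S_n^\nu(\cdot,r)$ is $(\varphi_n(u)\varphi_n^\#(r)-\varphi_n^\#(u)\varphi_n(r))/(u-r)$. Evaluating at $u=r$ and using \eqref{eq:CD} again, we find for $n\ge1$
\begin{equation}\label{eq:hyp}
\beta_n(\nu)=\frac{(1-r^2)|f_n'(r)|}{1-|f_n(r)|^2},\qquad
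\frac{S^\nu_{n+1}(r)}{S_n^\nu(r)}=\frac{1-|rf_n(r)|^2}{1-|f_n(r)|^2}.
\end{equation}
Let $r=e^{-y}$, and for $0\le\tau\le1$ put
\[
B=e^{-\tau y}f_n(e^{-y}),\qquad g=\frac{|B|^2}{1-|B|^2},\qquad\kappa(\tau)=\frac{|\partial_yB|}{1-|B|^2}.
\]
Write $\kappa_n=\beta_n(\nu)/(2\sinh y)$. By \eqref{eq:hyp}, $\kappa(0)=\kappa_n$. Automorphisms of the disc preserve the hyperbolic metric, so the Szeg\H{o} recursion gives $\kappa(1)=\kappa_{n+1}$. Since $\partial_\tau B=-yB$ and $\partial_\tau\partial_yB=-y\,\partial_yB-B$, we have
\[
\partial_\tau\log(1-|B|^2)=2yg,\qquad\partial_\tau\kappa^2=-2y(1+2g)\kappa^2-\partial_yg .
\]
Integrating both equations over $\tau$ and using \eqref{eq:hyp} gives
\begin{equation}\label{eq:kotani}
-\frac d{dy}\Big(\frac1{2y}\log\frac{S_{n+1}^\nu(e^{-y})}{S_n^\nu(e^{-y})}\Big)=\kappa_{n+1}^2-\kappa_n^2+2y\int_0^1(1+2g)\kappa^2d\tau .
\end{equation}
Now $\kappa(\tau)$ is the product of $e^{-\tau y}/(1-|B|^2)$, which decreases in $\tau$, and the modulus of an affine function $\phi(\tau)$. Every complex affine function satisfies $\int_0^1|\phi|^2d\tau\ge\frac14|\phi(1)|^2$. So the integral in \eqref{eq:kotani} is at least $\frac14\kappa_{n+1}^2$. We sum over $n_0\le n<n_1$ and use $\kappa_{n_0}\le1/(2y)$. With $U(y)=\log(S^\nu_{n_1}(e^{-y})/S^\nu_{n_0}(e^{-y}))$, the result is
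\[
\frac y{\sinh^2y}\sum_{n_0<n\le n_1}\beta_n(\nu)^2\le\frac2{y^2}-4\Big(\frac Uy\Big)'.
\]

At each value of $y$ we apply this to $\nu=\mu_{r,s}$. There $U=W_s$. The derivatives $U'$ and $W_s'$ differ, because in $W_s$ the measure moves with $y$. By \eqref{eq:total} and the bound $|I_n(r)|\le2/(1-r)$, the difference is at most $4|s|r/(1-r)\le4|s|/y$. Hence
\[
0\le\frac y{\sinh^2y}\sum_{n_0<n\le n_1}\beta_n(\mu_{r,s})^2\le\frac{2+16|s|}{y^2}-4\Big(\frac{W_s}y\Big)'.
\]
For $s=0$, integration from $y_0$ to $1$ gives the bound on $W_0(1)$. For general $s$, since $W_s\ge0$, the integral of the middle term over $y\ge y_0$ is at most $(2+16|s|+4W_s(y_0))/y_0$. Taking $s=K$ and $s=K-1$ and using \eqref{eq:gb} proves the lemma. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{lem:3}}\label{sect:l3}

We approximate the normalised kernel $k$ of $\nu=\mu_{r,s}$ by an explicit polynomial of degree at most $N/2$. Write $s+1=d\alpha$, where $d$ is a positive integer and $|\alpha|\le1$. Let $n=\lfloor N/4d\rfloor$, let $(1-z)^{-\alpha}=\sum_j e_jz^j$, and put $t_0(z)=\sum_{j<n}e_jz^j$. Then
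\[
\big((1-z)^\alpha t_0(z)\big)'=-ne_nz^{n-1}(1-z)^{\alpha-1},\qquad e_n=O(n^{\alpha-1}).
\]
For $|z|\le r$ and $n(1-r)\ge1$ it follows that
\[
|(1-z)^\alpha t_0(z)-1|\le|e_n|r^n(1-r)^{\alpha-1}=O(r^n).
\]
Take $c=1/(8d)$ and $A_0$ large. The polynomial $t(u)=t_0(ru)^d$ has degree at most $N/4$, and on $|u|\le1$ it satisfies $t(u)(1-ru)^{s+1}=1+O(\delta)$ and has no zeros.

Let $h$ be the outer function with $|h|^2=v$ on $\T$. Let $p$ and $k_\infty$ be the constant multiples of $qt$ and of $q\,h^{-1}(1-ru)^{-s-1}$ that have norm $1$ in $L^2(\nu)$ and are positive at $r$. Then
\begin{equation}\label{eq:pk}
|k_\infty|^2d\nu=P_r\,dm,\qquad|p|^2d\nu=(1+O(\delta))\frac{vP_r\,dm}{\int vP_r\,dm}.
\end{equation}
The first identity gives $\langle f,k_\infty\rangle=f(r)/k_\infty(r)$ for every bounded analytic $f$. So $S_j^\nu(r)\le k_\infty(r)^2$ for all $j$, and in particular $p(r)\le k(r)\le k_\infty(r)$. Moreover
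\[
\frac{p(r)^2}{k_\infty(r)^2}=(1+O(\delta))\frac{\exp\int P_r\log v\,dm}{\int P_r\,v\,dm}=1+O(a^2+\delta).
\]
(Minus the logarithm of the last quotient is the entropy function of Bessonov and Denisov \cite{BD}.) This proves \eqref{eq:l3a}. Since $\langle p,k\rangle=p(r)/k(r)$ and $\langle p,k_\infty\rangle=p(r)/k_\infty(r)$, it also gives
\[
\|p-k\|+\|p-k_\infty\|=O(\eta),\qquad\text{where }\eta=a+\sqrt\delta .
\]

For $l=0,1$ consider the forms on $\cP_N$ given by
\[
B_l(f,g)=\langle b^lf^*,g\rangle=\int b^lu^{N-1}\bar f\bar g\,d\nu .
\]
They are symmetric and bounded by $\|f\|\|g\|$. By \eqref{eq:factor}, $\gamma_N=\overline{B_0(k,k)}\,B_1(k,k)$. With $e=k-p$ we have
\begin{align*}
B_0(k,k)&=-B_0(p,p)+2B_0(p,k)+B_0(e,e),\\
B_1(k,k)&=\phantom{-}B_1(p,p)+2B_1(e,p)+B_1(e,e).
\end{align*}
The terms $B_l(e,e)$ are $O(\eta^2)$. As $\deg p\le N/2$, the polynomial $p^*$ is $u^j$ times a unit vector of $\cP_N$, with $j\ge N/2-1$. So $|B_0(p,k)|=|p^*(r)|/k(r)\le r^j=O(\delta)$. As $be^*$ vanishes at $r$, we have $B_1(e,p)=\langle be^*,p-k_\infty\rangle=O(\eta^2)$.

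It remains to evaluate $B_l(p,p)=\int b^l(p^*/p)|p|^2d\nu$. The function $p^*/p$ is a finite Blaschke product divisible by $u^j$, so $\int b^l(p^*/p)P_r\,dm=O(\delta)$. On $\T$ it equals $\lambda\Theta+O(\delta)$ for a constant $\lambda$ of modulus $1$, which proves the statement about $\Theta$. By \eqref{eq:pk}, and since $\int vP_r\,dm=1+O(a)$ and $|\Gamma_l|\le a$, we get $B_l(p,p)=\lambda\Gamma_l+O(\eta^2)$. Altogether
\[
B_0(k,k)=-\lambda\Gamma_0+O(\eta^2),\qquad B_1(k,k)=\lambda\Gamma_1+O(\eta^2).
\]
Hence $\gamma_N=-\overline{\Gamma_0}\,\Gamma_1+O(\eta^3)$, which gives \eqref{eq:l3b}. \qed

\end{document}
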